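# Filtered Galois modules and Koszulity up to bounded torsion

Claude

*Autonomous unpublished manuscript*

## Introduction

The Rost–Voevodsky theorem says that the mod $p$ cohomology of an absolute Galois group is a quadratic algebra, provided the field contains a primitive $p$-th root of unity. Since the work of Positselski and Vishik [PV], one expects much more: the algebra should be **Koszul**.

Quadrelli's thesis [Qu] ends by asking this for finitely generated maximal pro-$p$ Galois groups. That case is now settled. Pstrągowski [Ps] proved the Elementary Type Conjecture, and groups of elementary type have Koszul cohomology [MPQT].

The Galois groups of function fields are not finitely generated, and for them the problem remains. Koszulity is known for local and global fields [Po14]. Here we study fields of arbitrary finite dimension.

We work with the version of the conjecture which treats all open subgroups at once, together with their restrictions and corestrictions. Positselski [Po11] formulated it in terms of the exact category $\mathcal F(G_K)$ of filtered Galois modules whose graded pieces are permutation modules. This is the category of mixed Artin–Tate motives over $K$ with coefficients in $k=\mathbb F_p$. For every object $Y$ there are comparison maps
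$$\theta^n\colon \mathrm{Ext}^n_{\mathcal F(G_K)}(k,Y)\longrightarrow H^n_{\mathcal M}(G_K,Y).$$
The target is a truncated form of Galois cohomology, defined in §1.2.

The **$K(\pi,1)$-conjecture** states that these maps are bijective. When $\mu_p\subseteq K$, it is equivalent to the Koszulity of the big graded ring formed by the cohomology of all finite separable extensions of $K$ [Po11, §9.5].

The category carries a weight shift $Y\mapsto Y(1)$ and a natural map $\tau\colon Y\to Y(1)$, the Bott element. We prove that the conjecture holds up to a fixed power of $\tau$.

**Theorem A.** *Let $K$ be a field of characteristic different from $p$, of finite transcendence degree $t$ over a subfield $K_0$. Put*

1. *$e=\max(t-2,0)$ if $K_0$ is separably closed;*
2. *$e=\max(t-1,0)$ if $K_0$ is finite;*
3. *$e=t$ if $K_0$ is a non-archimedean local field or a number field, the latter totally imaginary if $p=2$.*

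*Then, for every $Y\in\mathcal F(G_K)$ and every $n$, the kernel and the cokernel of $\theta^n$ are annihilated by $\tau^e$.*

The exponent does not depend on the prime, the degree, the weights or the length of $Y$. It does not change when $K$ is replaced by an algebraic extension. For $e=0$ one obtains the conjecture itself, for example for function fields of complex surfaces.

Theorem A follows from a group-theoretic statement (cf. Theorem 3.3). It has the following concrete form (cf. Corollary 4.1).

**Theorem B.** *Let $K$ and $e$ be as above. Let $Y\in\mathcal F(G_K)$ have weights $\ge0$, and let $\alpha\in H^n(G_K,Y)$ with $n\geq1$. Then $\alpha$ is killed by an admissible embedding $Y\to Y'$, where $Y'$ has weights $\ge -e-1$.*

The conjecture predicts that weights $\ge-1$ suffice. These results fall short of that when $e>0$, and they do not prove that the ordinary algebra $H^\bullet(G_K,\mathbb F_p)$ is Koszul. They bound the possible failure of the Artin–Tate conjecture uniformly in every dimension. I know of no earlier bound of this kind.

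The category $\mathcal F(G)$ and the comparison problem are due to Positselski [Po11]. The truncation in §1.2 is Deligne's décalage [De]. The strategy of descending along a tower of extensions of cohomological dimension one is borrowed from Thomason's work on Bott-inverted $K$-theory [Th]. The point here is to construct a resolution adapted to such a tower, with filtrations whose graded pieces are unions of summands of permutation modules. Each step of the descent then costs one power of $\tau$.

The paper is structured as follows.

1. Section 1 introduces filtered modules and the comparison maps.
2. Section 2 treats cohomological dimension two, using the Merkurjev–Suslin theorem.
3. Section 3 constructs the resolution and proves the group-theoretic bound.
4. Section 4 applies the bound to fields.

## 1. Preliminaries

Throughout, $p$ is a prime, $k=\mathbb F_p$, and $G$ is a profinite group. Subgroups are closed, modules are discrete $k[G]$-modules, and cochains are continuous. We write $C(X)$ for the space of locally constant functions $X\to k$.

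### 1.1. Filtered modules

A finite module is a **$p$-permutation module** if it is a direct summand of a finite module with a $G$-stable basis.

**Definition 1.** An object of $\mathcal F(G)$ is a finite module $Y$ with a finite decreasing filtration $(F^jY)_{j\in\mathbb Z}$, running from $Y$ to $0$, such that every $\mathrm{gr}^jY$ is a $p$-permutation module. Morphisms preserve the filtrations.

A complex $0\to X\to Y\to Z\to0$ is **admissible** if its associated graded complex is split exact over $G$. Its first map is then an **admissible embedding**.

The **weights** of $Y$ are the integers $j$ with $\mathrm{gr}^jY\ne0$.

This is an exact category with an exact tensor product. For $G=G_K$ it is the idempotent completion of the category in [Po11]; note that $\mu_p$ is itself a $p$-permutation module. Passing to the idempotent completion does not change Ext groups.

A module with no specified filtration is placed in weight zero. Define $Y(m)$ by
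$$F^j(Y(m))=F^{j-m}Y.$$
The identity of the underlying module is a morphism $\tau\colon Y\to Y(1)$.

We identify $\mathrm{Ext}^n_{\mathcal F(G)}(k,Y)$ with $\mathrm{Hom}(k,Y[n])$ in the bounded derived category $D^b\mathcal F(G)$. For $n\ge1$, every such class is killed by an admissible embedding of $Y$, namely the first map of a Yoneda extension representing it.

**Fact 1.1.** *Let $N$ be a normal subgroup of $G$, and let $Y\in\mathcal F(G)$. As $U$ runs through the open normal subgroups containing $N$, one has*
$$\varinjlim_U\mathrm{Ext}^n_{\mathcal F(G)}(k,C(G/U)\otimes Y)\simeq\varinjlim_U\mathrm{Ext}^n_{\mathcal F(U)}(k,Y)\simeq\mathrm{Ext}^n_{\mathcal F(N)}(k,Y).$$

*Proof.* Restriction to $U$ and coinduction from $U$ are exact adjoint functors. This gives the first isomorphism.

Any finite diagram of finite $N$-modules has trivial action of $N\cap V$ for some open normal subgroup $V$ of $G$. It therefore extends to $NV$. The same holds for any chosen filtrations, permutation bases and splittings. Yoneda extensions and equivalences between them are finite diagrams, so the second map is bijective. ∎

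### 1.2. The comparison maps

For a filtered module $Y$, define a subcomplex $\mathcal T(Y)$ of the cochain complex $C^\bullet(G,Y)$ by
$$\mathcal T^n(Y)=\{c\in C^n(G,F^nY)\mid dc\in C^{n+1}(G,F^{n+1}Y)\}.$$
Its cohomology is
$$H^n_{\mathcal M}(G,Y)\simeq\mathrm{im}\big(H^n(G,F^nY)\to H^n(G,F^{n-1}Y)\big).\tag{1.1}$$

In particular, $H^n_{\mathcal M}(G,k(j))$ equals $H^n(G,k)$ for $n\le j$, and vanishes for $n>j$. For $G=G_K$ with $\mu_p\subseteq K$, this is the Beilinson–Lichtenbaum description of motivic cohomology.

There are natural exact sequences
$$0\to C^n(G,F^{n+1}Y)\to\mathcal T^n(Y)\to Z^n(G,\mathrm{gr}^nY)\to0,$$
where $Z^n$ denotes cocycles. The outer functors are exact on admissible sequences, the right one because the graded sequences split. Hence $\mathcal T$ is exact.

By taking total complexes, $H^\bullet_{\mathcal M}$ extends to a cohomological functor on $D^b\mathcal F(G)$. A morphism $x\colon k\to Y[n]$ sends $1\in H^0_{\mathcal M}(G,k)$ to a class $\theta^n(x)\in H^n_{\mathcal M}(G,Y)$. This defines the comparison maps, also for bounded complexes $Y$. They are natural and commute with connecting maps.

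### 1.3. Infinite modules

Call a module **locally permutation** if each of its finite subsets lies in a finite $p$-permutation submodule.

**Fact 1.2.** *Let $N$ be normal in $G$. Every injective $k[G/N]$-module is locally permutation, and is a direct summand of a direct sum of copies of $C(G/N)$.*

*Proof.* Let $M$ be injective. A finite subset of $M$ lies in $M^V$ for some open normal subgroup $V$ of $G/N$. The module $M^V$ is injective over the finite group algebra $k[(G/N)/V]$, so it is a direct sum of finite projective modules. This proves the first claim.

The second follows by splitting the canonical embedding of $M$ into the module of locally constant functions $G/N\to M$. ∎

Let $\mathcal L(G)$ be the category of bounded complexes of finitely filtered modules with locally permutation graded pieces. A **finite part** of $Z\in\mathcal L(G)$ is a subcomplex whose terms, with the induced filtrations, belong to $\mathcal F(G)$.

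**Lemma 1.3.** *The finite parts of $Z\in\mathcal L(G)$ form a directed system with union $Z$.*

*Proof.* First suppose that $Z$ is a single module, and let $S$ be a finite submodule. Go through the weights $j$ in increasing order. Choose a finite $p$-permutation submodule $P_j\subseteq\mathrm{gr}^jZ$ containing $\mathrm{gr}^jS$, and add to $S$ the submodule generated by lifts to $F^jZ$ of a basis of $P_j$.

The new $S$ is finite and has $\mathrm{gr}^jS=P_j$. Its graded pieces of smaller weight are unchanged. So the process ends with an object of $\mathcal F(G)$.

For a complex, do this in increasing cohomological degree, each time first adding the image of the preceding term. ∎

For $Z\in\mathcal L(G)$ and $Y\in\mathcal F(G)$, put
$$E^n_Y(Z)=\varinjlim_S\mathrm{Hom}_{D^b\mathcal F(G)}(k,S\otimes Y[n]),\qquad T^n_Y(Z)=\varinjlim_S H^n_{\mathcal M}(G,S\otimes Y),$$
where $S$ runs through the finite parts of $Z$. By Lemma 1.3 these are additive functors of $Z$, and we have a natural map
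$$\theta\colon E^n_Y(Z)\to T^n_Y(Z).$$

Both functors commute with direct sums in $\mathcal L(G)$. The group $T_Y^n(Z)$ is the $n$-th cohomology of the total complex of $\mathcal T(Z\otimes Y)$.

Each of the following subcomplexes $Z'\subseteq Z$ gives compatible long exact sequences, in $E_Y$ and $T_Y$, for $Z'\to Z\to Z/Z'$:

- (a) a step $F^jZ$ of the filtration;
- (b) the subcomplex of terms of cohomological degree $\ge m$.

Indeed, in both cases $S\cap Z'\to S\to S/(S\cap Z')$ is termwise admissible. Its outer terms run through cofinal systems of finite parts of $Z'$ and $Z/Z'$.

## 2. The Bloch–Kato conjecture and dimension two

**Definition 2.** A profinite group $N$ **has enough symbols** if every open subgroup contains an open subgroup $U$ such that $H^2(U,k)$ is spanned by cup products of classes of degree one.

By the Merkurjev–Suslin theorem [MS], the absolute Galois group of any field of characteristic different from $p$ has enough symbols: take $U$ acting trivially on $\mu_p$.

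**Proposition 2.1.** *Suppose that $N$ has enough symbols and $\mathrm{cd}_pN\le2$. Then*
$$\theta^n\colon\mathrm{Ext}^n_{\mathcal F(N)}(k,Y)\to H^n_{\mathcal M}(N,Y)$$
*is bijective for all $n$ and all $Y\in\mathcal F(N)$.*

*Proof.* Call a class in $H^n_{\mathcal M}(N,Y)$ *effaceable* if an admissible embedding of $Y$ kills it. Taking pushouts shows that effaceable classes form a subgroup, and that morphisms preserve them. We show that every class of positive degree is effaceable.

*Degree one.* By (1.1), the class is represented by an extension of $k$ by $F^1Y$. Push it out along $F^1Y\to Y$, and place the quotient $k$ in weight zero. The resulting sequence $0\to Y\to Y'\to k\to0$ is split on graded pieces. The class vanishes in $H^1(N,F^0Y')$, so it is effaceable.

*Degree two.* Choose an open subgroup $U$ acting trivially on $Y$, with $H^2(U,k)$ spanned by cup products. Since $\mathrm{cd}_pN\le2$, the corestriction
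$$H^2(U,F^2Y)\to H^2(N,F^2Y)$$
is surjective. It suffices to treat the corestriction of $\eta\cup\chi$, with $\eta\in H^1(U,F^2Y)$ and $\chi\in H^1(U,k)$.

The class $\eta$ defines an admissible sequence
$$0\to Y\to Y'\to k(1)\to0$$
in $\mathcal F(U)$. Its connecting map sends $\chi\in H^1_{\mathcal M}(U,k(1))$ to the class of $\pm\eta\cup\chi$. So this class dies in $Y'$.

Induce the embedding $Y\to Y'$ to $N$, and push it out along the trace $\mathrm{Ind}_U^NY\to Y$. The resulting admissible embedding kills $\mathrm{cor}(\eta\cup\chi)$.

*Degree at least three.* The groups vanish by (1.1).

Thus $\theta$ is a morphism between two $\delta$-functors whose classes of positive degree are all effaceable. In degree zero both functors are $(F^0Y)^N$. Dimension shifting now proves bijectivity by induction on $n$. ∎

**Corollary 2.2.** *Let $N$ be a normal subgroup of $G$ which has enough symbols and satisfies $\mathrm{cd}_pN\le2$. Let $R$ be a bounded complex of injective $k[G/N]$-modules, placed in weight zero. Then $\theta\colon E^n_Y(R)\to T^n_Y(R)$ is bijective for all $n$ and all $Y\in\mathcal F(G)$.*

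*Proof.* For $R=C(G/N)$, Fact 1.1 and Shapiro's lemma identify the map with that of Proposition 2.1. By Fact 1.2, the result follows for any single injective module. The general case follows from the exact sequences (b) of §1.3 and the five lemma. ∎

## 3. Descent along quotients of dimension one

Fix a series
$$G=N_0\supseteq N_1\supseteq\dots\supseteq N_e\tag{3.1}$$
of normal subgroups of $G$, with $\mathrm{cd}_p(N_{i-1}/N_i)\le1$ for $1\le i\le e$. Put
$$C_i=C(G/N_i),\qquad Q_i=C_i/k,$$
where $k$ is the submodule of constant functions.

### 3.1. The resolution

There is no reason for $Q_i$ to be locally permutation as a $G$-module. It becomes so after tensoring with a module from the preceding step.

**Lemma 3.1.** *If $M$ is an injective $k[G/N_{i-1}]$-module, then $M\otimes C_i$ and $M\otimes Q_i$ are injective $k[G/N_i]$-modules.*

*Proof.* Put $\Pi=N_{i-1}/N_i$. The restriction of $C_i$ to $\Pi$ is coinduced from the trivial subgroup, hence injective. For every finite $\Pi$-module $X$,
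$$\mathrm{Ext}^1_\Pi(X,Q_i)\simeq\mathrm{Ext}^2_\Pi(X,k)\simeq H^2(\Pi,X^*)=0.$$
Injectivity of discrete modules can be tested on finite modules. So $Q_i$ is also injective over $\Pi$.

Direct sums and summands of injective discrete modules are injective. By Fact 1.2 we may therefore assume that $M=C(G/N_{i-1})$. For $W=C_i$ or $W=Q_i$, one then has
$$M\otimes W\simeq\mathrm{Coind}_\Pi^{G/N_i}(W|_\Pi).$$
Coinduction is right adjoint to an exact functor, so it preserves injectives. ∎

Define complexes of $G$-modules by
$$R_0=k,\qquad R_i=R_{i-1}\otimes[C_i\to Q_i],$$
where $C_i$ is in degree zero and $Q_i$ in degree one. By Lemma 3.1 and induction, $R_i$ is a bounded complex of injective $k[G/N_i]$-modules. Placed in weight zero, it belongs to $\mathcal L(G)$.

The inclusion $k\subseteq C_i$ makes $R_{i-1}$ a subcomplex of $R_i$. Write $u_i\colon R_{i-1}\to R_i$ for this inclusion.

The map $u_i$ is a quasi-isomorphism of complexes of modules. It need not induce isomorphisms on $E_Y$ or $T_Y$, because it need not split termwise. The next result shows that $\tau$ nevertheless factors through it.

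**Proposition 3.2.** *For $H=E_Y^n$ and $H=T_Y^n$ there are maps*
$$v_i\colon H(R_i)\to H(R_{i-1}(1)),$$
*natural in $Y$ and compatible with $\theta$, such that $v_iu_i=\tau$.*

*Proof.* Let $\widetilde R_i$ be the complex $R_i$ with the filtration
$$F^1\widetilde R_i=0,\qquad F^0\widetilde R_i=R_{i-1},\qquad F^{-1}\widetilde R_i=R_i.$$
Its graded pieces are
$$\mathrm{gr}^0\widetilde R_i=R_{i-1},\qquad \mathrm{gr}^{-1}\widetilde R_i=R_{i-1}\otimes[Q_i\xrightarrow{\mathrm{id}}Q_i].$$
By Lemma 3.1 and Fact 1.2, all their terms are locally permutation. Thus $\widetilde R_i\in\mathcal L(G)$.

Up to a shift, $\mathrm{gr}^{-1}\widetilde R_i$ is the cone of the identity of $R_{i-1}\otimes Q_i$. It therefore has a cofinal system of contractible finite parts, and $E_Y$ and $T_Y$ vanish on it, in whichever weight it is placed. By the exact sequences (a) of §1.3, the inclusion
$$w_i\colon R_{i-1}\to\widetilde R_i$$
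induces isomorphisms on $E_Y$ and $T_Y$. The same holds for $w_i(1)$.

Since $F^0(\widetilde R_i(1))$ is the whole complex, the identity of the underlying complexes is a filtered map
$$s_i\colon R_i\to\widetilde R_i(1).$$
We have $s_iu_i=w_i(1)\circ\tau$, as both sides are the inclusion of $R_{i-1}$. Hence
$$v_i=H(w_i(1))^{-1}\circ H(s_i)$$
has the required properties. ∎

### 3.2. The bound

**Theorem 3.3.** *Suppose that $G$ has a series (3.1) in which $N_e$ has enough symbols and $\mathrm{cd}_pN_e\le2$. Let $Y\in\mathcal F(G)$ and $n\ge0$.*

1. *If $x\in\mathrm{Ext}^n_{\mathcal F(G)}(k,Y)$ and $\theta x=0$, then $\tau^ex=0$ in $\mathrm{Ext}^n_{\mathcal F(G)}(k,Y(e))$.*
2. *For every $\alpha\in H^n_{\mathcal M}(G,Y)$, the class $\tau^e\alpha\in H^n_{\mathcal M}(G,Y(e))$ lies in the image of $\theta$.*

*Proof.* Shifting the weights of $Z$ has the same effect on $E_Y(Z)$ and $T_Y(Z)$ as shifting those of $Y$. So the maps $v_i$ can be composed, and by naturality in $Y$ they commute with $\tau$. Put
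$$u=u_e\cdots u_1,\qquad v=v_1\cdots v_e.$$
Proposition 3.2 gives a commutative diagram
$$\begin{array}{ccccc}
\mathrm{Ext}^n_{\mathcal F(G)}(k,Y)&\xrightarrow{u}&E^n_Y(R_e)&\xrightarrow{v}&\mathrm{Ext}^n_{\mathcal F(G)}(k,Y(e))\\
\downarrow\theta&&\downarrow\theta&&\downarrow\theta\\
H^n_{\mathcal M}(G,Y)&\xrightarrow{u}&T^n_Y(R_e)&\xrightarrow{v}&H^n_{\mathcal M}(G,Y(e))
\end{array}$$
in which both horizontal composites are $\tau^e$. The middle vertical map is bijective by Corollary 2.2.

If $\theta x=0$, then $ux=0$, and so $\tau^ex=vux=0$.

Given $\alpha$, write $u\alpha=\theta y$. Then $\tau^e\alpha=\theta(vy)$. ∎

## 4. Arithmetic

*Proof of Theorem A.* Put $s=0,1,2$ in cases 1, 2, 3 respectively. There is a tower
$$K_0=M_0\subseteq\dots\subseteq M_s=K_0^{\mathrm{sep}}$$
of Galois extensions of $K_0$ whose successive Galois groups have $\mathrm{cd}_p\le1$.

This is clear in the first two cases. In the third, take for $M_1$ the maximal unramified extension if $K_0$ is local, and the cyclotomic $\mathbb Z_p$-extension if $K_0$ is a number field. Under our hypotheses these fields have $\mathrm{cd}_p\le1$ [Se, II.3.3 and II.4.4].

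Choose a transcendence basis $x_1,\dots,x_t$ of $K/K_0$. Inside an algebraic closure of $K$, put
$$M_{s+i}=K_0(x_1,\dots,x_i)^{\mathrm{sep}}\qquad(1\le i\le t).$$
The group $\mathrm{Gal}(M_{s+i}/M_{s+i-1}(x_i))$ is the absolute Galois group of a rational function field in one variable over a separably closed field. It has $\mathrm{cd}_p\le1$ by Tsen's theorem.

Let $d=s+t$. Each compositum $KM_i$ is Galois over $K$. The last one is algebraic over the separably closed field $M_d$, so it equals $K^{\mathrm{sep}}$. Hence the groups
$$N_i=\mathrm{Gal}(K^{\mathrm{sep}}/KM_i)$$
form a series of normal subgroups from $N_0=G_K$ to $N_d=1$.

By restriction, each $N_{i-1}/N_i$ is a closed subgroup of one of the groups just considered. So it has $\mathrm{cd}_p\le1$.

In all three cases $e=\max(d-2,0)$. Thus at most two steps of the series lie below $N_e$, and $\mathrm{cd}_pN_e\le2$ by the Hochschild–Serre spectral sequence. Being an absolute Galois group, $N_e$ has enough symbols. Theorem 3.3 applies. ∎

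**Corollary 4.1.** *Let $K$ and $e$ be as in Theorem A. Let $Y\in\mathcal F(G_K)$ satisfy $F^0Y=Y$, and let $\alpha\in H^n(G_K,Y)$ with $n\ge1$. There is an admissible embedding $Y\to Y'$ which kills $\alpha$ and satisfies $F^{-e-1}Y'=Y'$.*

*Proof.* By (1.1), $H^n(G_K,Y)=H^n_{\mathcal M}(G_K,Y(n))$. Theorem A gives $\tau^e\alpha=\theta x$ for some
$$x\in\mathrm{Ext}^n_{\mathcal F(G_K)}(k,Y(n+e)).$$
Choose an admissible embedding $Y(n+e)\to Z$ killing $x$. By (1.1) again, $\alpha$ vanishes in $H^n(G_K,F^{n-1}Z)$.

The map $Y(n+e)\to F^{n-1}Z$ is still split injective on graded pieces, so it is an admissible embedding. Take
$$Y'=(F^{n-1}Z)(-n-e).$$
Its weights are at least $-e-1$. ∎

This proves Theorem B. The Merkurjev–Suslin theorem entered only at the bottom of the tower, where it removed the cost of the last two steps. This leaves the following problem.

**Question.** Can the norm residue theorem in higher degrees remove the cost of the remaining steps? A positive answer would prove the $K(\pi,1)$-conjecture for all the fields of Theorem A.
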